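\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Scl}{\mathsf{scl}}
\newcommand{\scl}{\mathrm{scl}}
\newcommand{\Dim}{\mathsf{dim}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ul}[1]{\underline{#1}}
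\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\epsilon}
\newcommand{\qand}{\quad\text{and}\quad}

\begin{document}
\title{The optimal comparison of scales of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Helfter extended the local, box and quantization dimensions of a measure to other growths, and compared the resulting \emph{scales} through eight inequalities. We give the optimal form of this theorem. We find a necessary and sufficient condition on the gauge functions for it to hold. We determine all possible joint values of the ten scales involved, in metric spaces and, for dimension, in each Euclidean space. We prove a sharp test for the almost sure decay of the mass of balls under a bound on the quantization number. Finally we compute both quantization scales exactly from the masses of balls. One application extends a formula of Kesseb\"ohmer, Niemann and Zhu to metric spaces. Another gives the optimal logarithmic correction in Berger's problem on emergence.
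\end{abstract}

\tableofcontents

\section{Introduction and results}

The size of a probability measure on a metric space can be measured locally, by the mass of small balls around a typical point. It can also be measured globally, by the number of points needed to approximate the measure with a given mean error; this is the quantization problem \cite{GL}. Polynomial behaviours give the local and quantization dimensions, which were compared by P\"otzelberger \cite{Po}. The behaviour is far from polynomial for the Wiener measure \cite{DL} and for the ergodic decompositions of some smooth dynamical systems \cite{BB}. To handle such growths together, Helfter \cite{He1} introduced \emph{scales}. His main theorem, recalled as Theorem~\ref{helfter}, consists of eight inequalities between local, box and quantization scales. One of them solved a problem of Berger \cite{Be1}; see also the survey \cite{Be2}.

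Related work concerns particular growths or particular scales. For compactly supported measures on $\R^D$, Kesseb\"ohmer, Niemann and Zhu \cite{KNZ} computed the upper quantization dimension from the $L^q$-spectrum. For the lower one they obtained bounds, and its value under regularity assumptions. Kesseb\"ohmer and Niemann \cite{KN} computed both dimensions for the geometric mean error. In Polish spaces, Ayd{\i}n \cite{Ay} bounded quantization coefficients by integrals of densities relative to a power gauge. Helfter \cite{He2} prescribed the Hausdorff and packing scales of compact subsets of Banach spaces. This leaves the following open.

\begin{question}
For which growths do Helfter's inequalities hold? Are there any others? What exactly is lost in them?
\end{question}

Theorem~\ref{B} answers the first two parts. It rests on a test for a single pair of gauges, Theorem~\ref{A}. This test and the exact formula of Theorem~\ref{C} answer the last part.

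\medskip
\emph{Most of the work lies in the constructions showing that Theorems~\ref{A} and~\ref{B} cannot be improved. Almost every point has to be exceptional at infinitely many radii, while the quantization costs of these radii must add up rather than multiply.}
\medskip

Definitions are given in Section~\ref{s:def}, the results in Section~\ref{s:res} and their applications in Section~\ref{s:app}. Section~\ref{s:gauges} studies gauges, Section~\ref{s:meas} proves the estimates valid for all measures, and Section~\ref{s:ex} contains the constructions.

\subsection{From scalings to admissible families}\label{s:def}

Throughout, measures are Borel probability measures, balls are closed, and an exponent $p\in(0,\infty)$ is fixed. The setting of \cite{He1} is $p=1$. Let $\mu$ be a measure on a metric space $(X,d)$. The covering number $\cN_\eps(E)$ is the least number of $\eps$-balls centered in $E$ that cover $E$. The quantization number is
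\[
\cQ_\mu(\eps)=\inf\{\#C:\ \emptyset\ne C\subset X \text{ finite},\ \|d(\cdot,C)\|_{L^p(\mu)}\le\eps\}\in[1,\infty].
\]
A \emph{gauge} is a positive non-decreasing function on $(0,1)$ that tends to $0$ at $0$. Only its germ at $0$ will matter. By a \emph{family} we mean a family of gauges $\Scl=(\scl_\alpha)_{\alpha>0}$ such that $\scl_\alpha=O(\scl_\beta)$ for $\alpha>\beta$. The main examples are $\Dim=(\eps^\alpha)_\alpha$ and the \emph{order} $\ord=(\exp(-\eps^{-\alpha}))_\alpha$. For $f:(0,1)\to(0,\infty]$ put
\[
\ul\Scl\, f=\sup\{\alpha:\ f\cdot\scl_\alpha\to\infty\}\qand \ol\Scl\, f=\inf\{\alpha:\ f\cdot\scl_\alpha\to0\},
\]
where the limits are at $0$, $\sup\emptyset=0$ and $\inf\emptyset=\infty$.

\begin{definition}[Scales of a measure, \cite{He1}]
The lower box, local and quantization scales $\ul\Scl_BE$, $\ul\Scl_\loc\mu(x)$ and $\ul\Scl_Q\mu$ are the values of $\ul\Scl$ on the functions $\cN_\eps(E)$, $1/\mu(B(x,\eps))$ and $\cQ_\mu(\eps)$. We write
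\begin{gather*}
\ul\ell=\operatorname{ess\,inf}\ul\Scl_\loc\mu,\qquad \ul\ell^*=\operatorname{ess\,sup}\ul\Scl_\loc\mu,\qquad \ul q=\ul\Scl_Q\mu,\\
\ul b=\inf_{\mu(E)>0}\ul\Scl_BE,\qquad \ul b^*=\inf_{\mu(E)=1}\ul\Scl_BE,
\end{gather*}
with $E$ Borel. The upper scales, and the numbers $\ol\ell,\ol\ell^*,\ol q,\ol b,\ol b^*$, are defined in the same way from $\ol\Scl$. These ten numbers form the \emph{vector of scales} of $\mu$.
\end{definition}

A family is a \emph{scaling} if, for all $\alpha>\beta$ and all $\lambda>1$ close enough to $1$,
\begin{equation}\tag{$*$}\label{star}
\scl_\alpha(\eps)=o(\scl_\beta(\eps^\lambda))\qand \scl_\alpha(\eps)=o(\scl_\beta(\eps)^\lambda).
\end{equation}

\begin{theorem}[Helfter {\cite[Theorem C]{He1}}]\label{helfter}
For a scaling and $p=1$,
\[
\ul\ell\overset{(a)}\le\ul b\overset{(b)}\le\ul q,\qquad
\ol\ell\overset{(c)}\le\ol b\overset{(d)}\le\ol q,\qquad
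\ul\ell^*\overset{(e)}\le\ul q\overset{(f)}\le\ul b^*,\qquad
\ol\ell^*\overset{(g)}\le\ol q\overset{(h)}\le\ol b^*.
\]
\end{theorem}

We replace \eqref{star} by the following condition.

\begin{definition}[Admissible family]
Let $\phi,\psi$ be gauges. A sequence $(\eps_j)$ in $(0,1)$ is \emph{$\phi$-lacunary} if $\eps_{j+1}\le\eps_j/2$ and $\phi(\eps_{j+1})\le\phi(\eps_j)/2$ for all $j$. Put
\[
\theta(\eps)=\sup_{0<r<1}\ \min\Big\{\Big(\frac\eps r\Big)^p,\ \frac{\psi(r)}{\phi(\eps)}\Big\}.
\]
We write $\psi\prec\phi$ if $\sum_j\theta(\eps_j)<\infty$ for every $\phi$-lacunary sequence. A family is \emph{admissible} if $\scl_\alpha\prec\scl_\beta$ whenever $\alpha>\beta$.
\end{definition}

For regular $\phi$ this is the convergence of one integral (Proposition~\ref{integral}). Scalings are admissible (Proposition~\ref{scalings}). So are finer families such as $\eps^s\exp(-\alpha\sqrt{|\log\eps|})$, which satisfy neither half of \eqref{star}.

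\subsection{Results on the comparison of scales}\label{s:res}

The first result is the sharp form of inequality $(g)$.

\begin{theo}\label{A}
For two gauges $\phi$ and $\psi$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every measure $\mu$ on a metric space with $\cQ_\mu=O(1/\phi)$ satisfies $\mu(B(x,r))/\psi(r)\to\infty$ as $r\to0$, for almost every $x$.
\item[(ii)] $\psi\prec\phi$.
\item[(iii)] There are sequences $(r_j)$ and $(e_j)$ in $(0,1)$, tending to $0$, such that
\[
\sum_j\Big[\Big(\frac{e_j}{r_{j+1}}\Big)^p+\frac{\psi(r_j)}{\phi(e_j)}\Big]<\infty.
\]
\end{enumerate}
If they fail, some measure on a compact ultrametric space satisfies $\cQ_\mu=o(1/\phi)$ and
\begin{equation}\label{thin}
\liminf_{r\to0}\ \mu(B(x,r))/\psi(r)=0\quad\text{for almost every }x.
\end{equation}
If they fail and $\phi(\eps)=\eps^s$ with $0<s<D$, some compactly supported measure on $\R^D$ satisfies $\cQ_\mu(\eps)=O(\eps^{-s})$ and \eqref{thin}.
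\end{theo}

The implication (iii)$\Rightarrow$(i) is a Borel--Cantelli argument in the spirit of \cite{He1}. The point of the theorem is that nothing better can be done, for any pair of gauges.

Now consider the relations
\begin{equation}\tag{R}\label{R}
\left\{
\begin{aligned}
&\ul\ell\le\ul\ell^*\le\ul q\le\ul b^*,\qquad \ul\ell\le\ul b\le\ul q,\\
&\ol\ell=\ol b\le\ol\ell^*\le\ol q\le\ol b^*,\\
&\ul\ell\le\ol\ell,\quad \ul\ell^*\le\ol\ell^*,\quad \ul b\le\ol b,\quad \ul q\le\ol q,\quad \ul b^*\le\ol b^*.
\end{aligned}\right.
\end{equation}

\begin{theo}[Main]\label{B}
Let $\Scl$ be a family.
\begin{enumerate}
\item If $\Scl$ is admissible, a point of $[0,\infty]^{10}$ is the vector of scales of a measure on a metric space if and only if it satisfies \eqref{R}. Each such point is realized by the coin-tossing measure on $\{0,1\}^\N$, for an ultrametric inducing the product topology.
\item If $\Scl$ is not admissible, then $(g)$ fails for some measure on a compact ultrametric space.
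\item For $\Scl=\Dim$, the vectors of scales of compactly supported measures on $\R^D$ are exactly the points of $[0,D]^{10}$ satisfying \eqref{R}.
\end{enumerate}
\end{theo}

Thus the conclusion of Theorem~\ref{helfter} holds precisely for admissible families. Inequality $(c)$ is an equality, and no further relation exists. The equality itself is easy: for scalings it also follows from \cite[Theorem B]{He1} and the definition of the packing scale. As far as we know, the completeness of the list is new even for dimension.

By Theorem~\ref{B}, the quantization scales are not determined by the other eight. They can nevertheless be computed from the masses of balls, if one averages before passing to the limit.

\begin{definition}[Mean mass]
For $t>0$ and $x\in X$ let
\[
\rho_t(x)=\min\{r>0:\ r^p\mu(B(x,r))\ge t\}.
\]
The \emph{mean mass} of $\mu$ at radius $\eps$ is $\cM_\mu(\eps)=\eps^{-p}\sup\{t>0:\ \|\rho_t\|_{L^p(\mu)}\le\eps\}$.
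\end{definition}

If $\mu(B(x,r))$ does not depend on $x$ for any $r$, then $\cM_\mu(\eps)=\mu(B(x,\eps))$.

\begin{theo}\label{C}
For all $c_1>1$ and $c_2>2$ there is $K=K(p,c_1,c_2)$ such that, for every measure $\mu$ on a separable metric space and every $\eps>0$,
\[
K^{-1}\cQ_\mu(c_1\eps)\le\frac1{\cM_\mu(\eps)}\le K\,\cQ_\mu(\eps/c_2).
\]
No such constant exists if $c_1<1$ or $c_2<2$. In particular, for every admissible family,
\[
\ul\Scl_Q\mu=\ul\Scl\,(1/\cM_\mu)\qand\ol\Scl_Q\mu=\ol\Scl\,(1/\cM_\mu).
\]
\end{theo}

The radii $\rho_t$ are a variant of those used by Mettu and Plaxton \cite{MP} for facility location. B\u{a}doiu, Czumaj, Indyk and Sohler \cite{BCIS} showed that the sum of such radii gives the optimal cost of that problem up to a constant. For $p=1$, uniform measures on finite spaces and large $c_1,c_2$, the above estimate is essentially a reformulation of theirs. We add the extension to all measures and exponents, the optimal thresholds $1$ and $2$, and the consequences for scales. The threshold $1$ is reached with random quantizers, as used for Gaussian measures in \cite{DL}.

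\subsection{Applications}\label{s:app}

\subsubsection{Logarithmic corrections}

\begin{theo}\label{D}
Let $s>0$. For a gauge $\psi$,
\begin{align*}
\psi\prec\eps^s&\iff\int_0\Big(\frac{\psi(r)}{r^s}\Big)^{\frac p{s+p}}\,\frac{dr}r<\infty,\\
\psi\prec\exp(-\eps^{-s})&\iff\int_0\big(r^s|\log\psi(r)|\big)^{-\frac ps}\,\frac{dr}r<\infty.
\end{align*}
\end{theo}

\begin{proof}
Apply Proposition~\ref{integral}. In the first case $\omega(t)=t^{1/(s+p)}$. In the second $\omega(t)\sim|\log t|^{-1/s}$, which gives the stated integral with $r^p\psi(r)$ in place of $\psi(r)$. By monotonicity, the convergence of either version forces $r^s|\log\psi(r)|\to\infty$, and then the two integrands are equivalent.
\end{proof}

For instance, if $\cQ_\mu(\eps)=O(\eps^{-s})$ and $a>1+s/p$, then almost every $x$ satisfies $\mu(B(x,r))\ge r^s|\log r|^{-a}$ for small $r$. This is false for $a=1+s/p$, even in $\R^D$ for any $D>s$.

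\subsubsection{Quantization dimension and order}

\begin{theo}\label{E}
Let $\mu$ be a measure with finite $p$-th moment on a separable metric space $X$. Then
\[
p+\ul\Dim_Q\mu=\liminf_{t\to0}\frac{\log t}{\log\|\rho_t\|_p}\qand
\ul\ord_Q\mu=\liminf_{t\to0}\frac{\log|\log t|}{|\log\|\rho_t\|_p|},
\]
and the upper scales are given by the upper limits. If $X$ is bounded, then
\begin{align}
\ol\Dim_Q\mu&=\inf\Big\{s>0:\ \int_X\int_0^1\Big(\frac{r^s}{\mu(B(x,r))}\Big)^{\frac p{s+p}}\,\frac{dr}r\,d\mu(x)<\infty\Big\},\label{endim}\\
\ol\ord_Q\mu&=\inf\Big\{s>0:\ \int_X\int_0^1\big(r^s|\log\mu(B(x,r))|\big)^{\frac ps}\,\frac{dr}r\,d\mu(x)<\infty\Big\}.\label{enord}
\end{align}
\end{theo}

In $\R^D$, formula \eqref{endim} is the formula of \cite{KNZ}, written with balls instead of dyadic cubes. The first formula is a counterpart for $p>0$ of the mass-threshold formula of \cite{KN}. For $p=1$ and $s=2$, the integral in \eqref{enord} is Fernique's functional from the theory of majorizing measures \cite{Ta}.

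\begin{proof}
The numbers $\cQ_\mu(\eps)$ are finite, so $\|\rho_t\|_p\to0$ as $t\to0$ by Lemma~\ref{rhoup}. Put $T(\eps)=\eps^p\cM_\mu(\eps)$. By Theorem~\ref{C}, the dimensions of $1/T$ exceed the quantization dimensions by $p$, and its orders are the quantization orders. Moreover $\|\rho_t\|_p\le\eps$ for $t<T(\eps)$, and $\|\rho_t\|_p>\eps$ for $t>T(\eps)$. Applying this to $t=\eps^u$ and to $t=\exp(-\eps^{-u})$, for $u>0$, gives the first four formulas.

Rescaling the metric changes neither side of \eqref{endim} and \eqref{enord}, so assume that $X$ has diameter at most $1$. Give $X\times(0,1)$ the probability $\mathbb P=\mu\otimes pr^{p-1}dr$ and put $W(x,r)=r^p\mu(B(x,r))$. For $t\le1$ we have $\rho_t\le1$, and $r<\rho_t(x)$ if and only if $W(x,r)<t$. Hence
\[
\|\rho_t\|_p^p=\mathbb P(W<t).
\]
So $\ol\Dim_Q\mu$ is the infimum of the $s$ such that $\mathbb P(W<t)=O(t^{p/(s+p)})$. This is also the infimum of the $s$ such that $W^{-p/(s+p)}$ is integrable, which is \eqref{endim}. Likewise $\ol\ord_Q\mu$ is the infimum of the $s$ such that $|\log W|^{p/s}$ is integrable. Since $|\log r|$ has moments of all orders, this is \eqref{enord}.
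\end{proof}

\subsubsection{Emergence}

Take $p=1$. Let $\mu$ be invariant under a measurable self-map of a compact metric space. Its ergodic decomposition $\hat\mu$ is a measure on the space of probability measures, endowed with the Wasserstein distance. The \emph{emergence} of $\mu$ is $\mathcal E_\mu=\cQ_{\hat\mu}$, see \cite{BB}. Berger's problem \cite[Problem 4.22]{Be1} was to bound the local order of $\hat\mu$ by the order of $\mathcal E_\mu$. The gap between the two can now be described exactly.

\begin{corollary}
Put $U_s(\nu)=\int_0^1|\log\hat\mu(B(\nu,r))|^{1/s}\,dr$. Then
\[
\ol\ord_\loc\hat\mu(\nu)=\inf\{s:\ U_s(\nu)<\infty\}\qand \ol\ord\,\mathcal E_\mu=\inf\{s:\ U_s\in L^1(\hat\mu)\}.
\]
If $\log\mathcal E_\mu(\eps)\le\eps^{-s}$ for small $\eps$, and $a>s$, then $\hat\mu$-almost every $\nu$ satisfies
\[
|\log\hat\mu(B(\nu,r))|\le r^{-s}|\log r|^a\quad\text{for small } r.
\]
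The last assertion is false in general for $a=s$.
\end{corollary}

\begin{proof}
The first formula holds because the integrand of $U_s$ is monotone in $r$. The second is \eqref{enord}. The rest follows from Theorems~\ref{A} and~\ref{D}. For the counterexample, take the measure of Theorem~\ref{A} and the identity map: then $\hat\mu$ is the image of $\mu$ under the isometry $x\mapsto\delta_x$.
\end{proof}

\section{Gauges and admissible families}\label{s:gauges}

\subsection{Basic properties}

\begin{fact}\label{const}
If $\psi\prec\phi$, then $\psi(K\eps)=o(\phi(\eps))$ for every $K>0$.
\end{fact}

\begin{proof}
Every sequence tending to $0$ has a $\phi$-lacunary subsequence, so $\theta(\eps)\to0$. Now take $r=K\eps$ in the definition of $\theta$.
\end{proof}

For an admissible family, the scales of $f$ are therefore unchanged when $f(\eps)$ is replaced by $Kf(K'\eps)$. If $f$ is non-increasing, they can be computed along $\eps=2^{-n}$. Moreover $\ol\Scl\,f\le\alpha$ if $f\cdot\scl_\alpha$ is bounded near $0$, and $\ul\Scl\,f\le\alpha$ if it is bounded along a sequence tending to $0$. We use these remarks without further mention.

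\begin{proof}[Proof of (ii)$\Rightarrow$(iii) in Theorem~\ref{A}]
Let $\eps_1=1/2$, and let $\eps_{j+1}$ be the largest number $2^{-n}$, $n\ge1$, at which $\phi\le\phi(\eps_j)/2$. This sequence is $\phi$-lacunary, and $e_j:=2\eps_{j+1}$ satisfies $\phi(e_j)>\phi(\eps_j)/2$. The numbers $\theta_j:=\theta(\eps_j)+\eps_j^{p/2}$ are summable. Put $r_j=\eps_j\theta_j^{-1/p}\le\eps_j^{1/2}$. As $(\eps_j/r_j)^p=\theta_j>\theta(\eps_j)$, the definition of $\theta$ forces $\psi(r_j)/\phi(\eps_j)\le\theta_j$. Hence $(e_j/r_{j+1})^p=2^p\theta_{j+1}$ and $\psi(r_j)/\phi(e_j)\le2\theta_j$.
\end{proof}

\subsection{An integral test and examples}

This subsection uses the implication (iii)$\Rightarrow$(ii), which follows from Sections~\ref{s:BC} and~\ref{s:ultra}. Those sections do not depend on it.

\begin{proposition}\label{integral}
Assume that $\phi$ is continuous and that $\phi(\eps/A)\le\phi(\eps)/2$ for some $A\ge2$ and all small $\eps$. Let $\omega$ be the inverse of $\eps\mapsto\eps^p\phi(\eps)$. Then
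\[
\psi\prec\phi\iff\int_0\Big(\frac{\omega(r^p\psi(r))}r\Big)^p\,\frac{dr}r<\infty.
\]
\end{proposition}

\begin{proof}
For large $j$ put $r_j=2^{-j}$, $e_j=\omega(r_j^p\psi(r_j))$ and $a_j=(e_j/r_j)^p=\psi(r_j)/\phi(e_j)$. By monotonicity, the integral converges if and only if $\sum a_j<\infty$. In that case (iii) holds.

Suppose that $\sum a_j=\infty$. Group the indices according to the interval $(A^{-k-1},A^{-k}]$ that contains $e_j$. Each group is finite. Since $a_j=2^{jp}e_j^p$, the sum of the $a_j$ over a group is at most a constant times its last term. Keep only these last terms, and only the even or only the odd $k$, so that the sum still diverges. Up to finitely many terms, the remaining $e_j$ form a $\phi$-lacunary sequence. As $\theta(e_j)\ge a_j$, condition (ii) fails.
\end{proof}

\begin{proposition}\label{scalings}
Every scaling is admissible, for every $p$.
\end{proposition}

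\begin{proof}
Let $\alpha>\gamma>\beta$, $\psi=\scl_\alpha$ and $\phi=\scl_\beta$. For some $\lambda>1$ and all small $r$, condition \eqref{star} gives $\psi(r)\le\scl_\gamma(r)^\lambda\le\phi(r^\lambda)^\lambda$. Separating the cases $r\ge\eps^{1/\lambda}$ and $r\le\eps^{1/\lambda}$, we get
\[
\theta(\eps)\le\eps^{p(1-1/\lambda)}+\phi(\eps)^{\lambda-1}
\]
for small $\eps$. Both terms are summable along $\phi$-lacunary sequences.
\end{proof}

\begin{example}
Let $s>0$, and note that $\theta(\eps)\ge\min\{1,\psi(\eps)/\phi(\eps)\}$.
\begin{enumerate}
\item The family $\eps^s\exp(-\alpha\sqrt{|\log\eps|})$ is admissible: take $r_j=2^{-j}$ and $e_j=j^{-2/p}r_j$ in (iii).
\item The family $\eps^s|\log\eps|^{-\alpha}$ is not: for $\alpha=\beta+1$ we have $\theta(\eps)\ge1/|\log\eps|$ near $0$.
\item Neither half of \eqref{star} suffices alone. The family $\exp(-\alpha/\eps)$ satisfies the second half, but violates Fact~\ref{const}. With $l=\log\log(1/\eps)$, the family $l^{-1}(\log\log l)^{-\alpha}$ satisfies the first half. But along the lacunary sequence $l=2^j$, the function $\theta$ is at least a constant times $(\log j)^{\beta-\alpha}$.
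\end{enumerate}
\end{example}

\section{Scales of measures}\label{s:meas}

The map $x\mapsto\mu(B(x,r))$ is upper semicontinuous. Hence the sets below are Borel, and so are the local scales for an admissible family.

\subsection{Quantization and the mass of balls}\label{s:BC}

\begin{lemma}\label{basic}
For all $r,m,\eps>0$,
\[
\mu\{x:\ \mu(B(x,r))\le m\}\le(2\eps/r)^p+m\,\cQ_\mu(\eps).
\]
\end{lemma}

\begin{proof}
Assume $\cQ_\mu(\eps)<\infty$ and let $C$ realize it. By Markov's inequality, the points at distance more than $r/2$ from $C$ have mass at most $(2\eps/r)^p$. If a ball $B(c,r/2)$ contains a point $x$ with $\mu(B(x,r))\le m$, then it lies in $B(x,r)$, so its mass is at most $m$.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i) in Theorem~\ref{A}]
Fix an integer $K$ and apply Lemma~\ref{basic} with $r=r_{j+1}$, $m=K\psi(r_j)$ and $\eps=e_j$. By (iii) and the Borel--Cantelli lemma, almost every $x$ satisfies $\mu(B(x,r_{j+1}))>K\psi(r_j)$ for all $j\ge j_0(x)$. Given $r<r_{j_0}$, let $j\ge j_0$ be the last index with $r_j>r$. Then $r_{j+1}\le r<r_j$, so $\mu(B(x,r))\ge K\psi(r)$.
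\end{proof}

\subsection{Proof of the relations}\label{s:rel}

Let $\Scl$ be admissible. We prove \eqref{R}; the deduction of $(a)$ and $(c)$ from the other inequalities follows \cite{He1}. The last line of \eqref{R} is clear, as are $\ul\ell\le\ul\ell^*$ and $\ol\ell\le\ol\ell^*$. By considering a maximal subset of $E$ with mutual distances larger than $2r$, we see that
\begin{equation}\label{pack}
\mu(B(x,r))\ge m\ \text{ for all }x\in E\quad\Longrightarrow\quad\cN_{2r}(E)\le1/m.
\end{equation}

\noindent\textsc{Proof of $(f)$ and $(h)$.} If $\mu(E)=1$, then $\cQ_\mu(\eps)\le\cN_\eps(E)$.

\smallskip\noindent\textsc{Proof of $(g)$.} If $\ol q<\beta<\alpha$, then $\cQ_\mu=O(1/\scl_\beta)$. By (ii)$\Rightarrow$(i), we get $\ol\Scl_\loc\mu\le\alpha$ almost everywhere.

\smallskip\noindent\textsc{Proof of $(b)$ and $(e)$.} Let $\ul q<\beta<\alpha$. There is a sequence $e_j\to0$ along which $\cQ_\mu\cdot\scl_\beta$ is bounded. By Fact~\ref{const}, after passing to a subsequence, $r_j:=2^je_j$ tends to $0$ and $\scl_\alpha(2r_j)\le2^{-j}\scl_\beta(e_j)$. By Lemma~\ref{basic} and the Borel--Cantelli lemma, the sets
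\[
E_k=\{x:\ \mu(B(x,r_j))\ge\scl_\alpha(2r_j)\text{ for all }j\ge k\}
\]
cover almost all of $X$. On $E_k$ we have $\ul\Scl_\loc\mu\le\alpha$, and $\ul\Scl_BE_k\le\alpha$ by \eqref{pack}.

\smallskip\noindent\textsc{Proof of $(a)$ and $(c)$.} Let $\mu(E)>0$ and let $\mu_E$ be the normalized restriction of $\mu$ to $E$. The local scales of $\mu$ are at most those of $\mu_E$. By $(e)$--$(h)$ for $\mu_E$, the latter are at most $\ul\Scl_BE$ and $\ol\Scl_BE$ respectively, almost everywhere on $E$.

\smallskip\noindent\textsc{Proof of $\ol b\le\ol\ell$.} If $\ol\ell<\alpha$, then for some $k$ the closed set
\[
\{x:\ \mu(B(x,r))\ge\scl_\alpha(r)\text{ for all }r<1/k\}
\]
has positive mass. By \eqref{pack}, its upper box scale is at most $\alpha$. This completes the proof of \eqref{R}.\qed

\subsection{Mean mass and proof of Theorem~\ref{C}}

Fix $t>0$ and write $\rho=\rho_t$. The minimum defining $\rho$ is attained, by right continuity, and $\rho^p\ge t$. Since $B(y,r+d(x,y))\supset B(x,r)$, the function $\rho$ is $1$-Lipschitz.

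\begin{lemma}\label{rhoup}
For every $\eps>0$, we have $\int\rho^p\,d\mu\le2^p\big(\eps^p+t\,\cQ_\mu(\eps)\big)$.
\end{lemma}

\begin{proof}
Let $C$ realize $\cQ_\mu(\eps)$. For $c\in C$, let $O_c$ be the open ball with center $c$ and radius $\rho(c)$. By minimality of $\rho(c)$, we have $\rho(c)^p\mu(O_c)\le t$. If $c$ is a point of $C$ nearest to $x$, then $\rho(x)\le2\max\{d(x,C),\rho(c)\}$. Therefore
\[
\rho^p\le2^p\Big(d(\cdot,C)^p+\sum_{c\in C}\rho(c)^p\,\mathbf 1_{O_c}\Big),
\]
and it remains to integrate.
\end{proof}

The next lemma adapts the greedy algorithm of \cite{MP}.

\begin{lemma}\label{greedy}
If $I:=\int\rho^p\,d\mu$ is finite, there is a set $C$ with $\#C\le(3/2)^pI/t$ and $d(\cdot,C)\le3\rho$ on $X$.
\end{lemma}

\begin{proof}
Given $z_1,\dots,z_{j-1}$, let $G_j=\{x:\ d(x,z_i)>3\rho(x)\text{ for all }i<j\}$. If $G_j$ is empty, stop. Otherwise choose $z_j\in G_j$ with $\rho(z_j)\le\frac32\inf_{G_j}\rho$, and put $B_j=B(z_j,\rho(z_j))$. For $i<j$ we have $z_j\in G_i$, so
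\[
d(z_i,z_j)>3\rho(z_j)\ge\rho(z_j)+\rho(z_i).
\]
Thus the balls $B_j$ are disjoint.

We claim that $\rho\ge\frac23\rho(z_j)$ on $B_j$. This is clear on $G_j$. If $y\in B_j\setminus G_j$, then $d(y,z_i)\le3\rho(y)$ for some $i<j$. Hence $3\rho(z_j)<d(z_i,z_j)\le3\rho(y)+\rho(z_j)$, which proves the claim. It follows that $\int_{B_j}\rho^p\,d\mu\ge(2/3)^pt$. So the process stops after at most $(3/2)^pI/t$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
If $\cQ_\mu(\eps/c_2)$ is finite, take $t=(2^{-p}-c_2^{-p})\eps^p/\cQ_\mu(\eps/c_2)$. Lemma~\ref{rhoup} gives $\|\rho_t\|_p\le\eps$. This proves the second inequality.

For the first, choose $\delta\in(0,1)$ and $L>0$ with $(1+3\delta)^p+3^pe^{-L\delta^p}\le c_1^p$. Let $t$ be such that $I\le\eps^p$; note that $I\ge t$. Add to the set $C$ of Lemma~\ref{greedy} a sample of $\lceil LI/t\rceil$ independent points with law $\rho^p\mu/I$, and call the result $C'$. Fix $x\in X$.
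\begin{itemize}
\item If some $y\in B(x,\rho(x))$ has $\rho(y)\le\delta\rho(x)$, then $d(x,C)\le(1+3\delta)\rho(x)$.
\item Otherwise each sample point falls in $B(x,\rho(x))$ with probability at least $\delta^pt/I$. So $d(x,C')\le\rho(x)$ outside an event of probability at most $e^{-L\delta^p}$, on which we still have $d(x,C')\le3\rho(x)$.
\end{itemize}
In both cases $\mathbb E\,d(x,C')^p\le c_1^p\rho(x)^p$. Since $X$ is separable, Fubini's theorem applies, and some sample satisfies $\|d(\cdot,C')\|_p\le c_1\eps$. Thus
\[
\cQ_\mu(c_1\eps)\le\big((3/2)^p+L+1\big)\,\eps^p/t.
\]
Taking the supremum over $t$ gives the first inequality. The formulas for the scales follow from Fact~\ref{const}.

Finally, let $\mu$ be uniform on $n$ points at mutual distance $1$. Then $\cM_\mu(1)=1$ and $\cQ_\mu(c_1)\ge(1-c_1^p)n$, which rules out $c_1<1$. Now add a point of mass $0$ at distance $1/2$ from all the others. Then $\cQ_\mu(1/2)=1$, while $\cM_\mu(c_2/2)=1/n$ for $c_2<2$. This rules out $c_2<2$.
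\end{proof}

\section{Examples and optimality of the comparison theorems}\label{s:ex}

\subsection{Failure of the test in ultrametric spaces}\label{s:ultra}

\begin{lemma}\label{select}
Let $(\eps_j)$ decay at least geometrically, with $\sum\theta(\eps_j)=\infty$. There are an infinite set $J$ and, for $j\in J$, numbers $r_j\in(0,1)$, $a_j\in[j^{-2},1]$ and $\eta_j\in[j^{-1/2},1]$ such that $r_j\to0$, $\eta_j\to0$,
\[
a_j\le\min\Big\{\Big(\frac{\eps_j}{r_j}\Big)^p,\ \frac{\psi(r_j)}{\phi(\eps_j)}\Big\}\qand\sum_{j\in J}\eta_j^2a_j=\infty.
\]
\end{lemma}

\begin{proof}
Take $a_j=\min\{1,\theta(\eps_j)/2\}$, and choose $r_j$ by the definition of $\theta$. The sum of the $a_j$ over $J=\{j:\ a_j\ge j^{-2}\}$ diverges, and $r_j\le j^{2/p}\eps_j$ on $J$. Put $\eta_j^{-2}=1+\sum_{i\in J,\,i<j}a_i$. The series $\sum_{J}\log(1+\eta_j^2a_j)$ telescopes and diverges.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii) in Theorem~\ref{A}, with the ultrametric example]
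Suppose that (ii) fails along a $\phi$-lacunary sequence $(\eps_j)$. Apply Lemma~\ref{select} and relabel $J$ as $\{1,2,\dots\}$. The sequence remains $\phi$-lacunary.

On the circle $\R/\mathbb Z$, place half-open arcs $\Gamma_j$ of lengths $\eta_j^2a_j$ one after the other. Every point lies in infinitely many of them. Cut $\Gamma_j$ into $N_j=\lceil\eta_j/\phi(\eps_j)\rceil$ equal half-open arcs, numbered from $1$ to $N_j$. Let $\xi_j(u)$ be the number of the arc containing $u$, with $\xi_j(u)=0$ if $u\notin\Gamma_j$. The space
\[
X=\prod_{j\ge1}\{0,\dots,N_j\},\qquad d(x,y)=2\max\{r_j:\ x_j\ne y_j\},
\]
is compact and ultrametric. Let $\mu$ be the image of the Lebesgue measure under $(\xi_j)_j$.

Almost every $x$ has $x_j\ne0$ for infinitely many $j$. For these $j$,
\[
\mu(B(x,r_j))\le\mu\{y:\ y_j=x_j\}=\eta_j^2a_j/N_j\le\eta_j\psi(r_j).
\]
This proves \eqref{thin}.

Let $C_j$ be the set of points $(\xi_1(u),\dots,\xi_j(u),0,0,\dots)$. The first $j$ coordinates change only at endpoints of the small arcs. So $\#C_j\le\sum_{i\le j}(N_i+1)$, and by lacunarity
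\[
\#C_j\cdot\phi(\eps_j)\le2j\,\phi(\eps_j)+\sum_{i\le j}2^{i-j}\eta_i\longrightarrow0.
\]
On the other hand,
\[
\int d(\cdot,C_j)^p\,d\mu\le\sum_{i>j}(2r_i)^p\eta_i^2a_i\le2^p\sum_{i>j}\eta_i^2\eps_i^p=o(\eps_{j+1}^p).
\]
For large $j$ and $\eps\in[\eps_{j+1},\eps_j]$, we thus have $\cQ_\mu(\eps)\phi(\eps)\le\#C_j\cdot\phi(\eps_j)$. Hence $\cQ_\mu=o(1/\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}.2]
Let $\alpha>\beta$ be such that $\scl_\alpha\prec\scl_\beta$ fails. The above measure, for $\phi=\scl_\beta$ and $\psi=\scl_\alpha$, has $\ol q\le\beta$. For $\gamma\le\alpha$ we have $\scl_\alpha=O(\scl_\gamma)$, so \eqref{thin} also holds with $\scl_\gamma$. Hence $\ol\Scl_\loc\mu\ge\alpha>\ol q$ almost everywhere.
\end{proof}

\subsection{Failure of the test in Euclidean spaces}

From now on $\mu$ is the coin-tossing measure on $\Sigma=\{0,1\}^\N$. We write $|w|$ for the length of a word, $[w]$ for its cylinder, $x|_n$ for the first $n$ digits of $x$, and $x\wedge y$ for the longest common prefix. We give $\R^D$ the maximum norm.

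\begin{proof}[End of the proof of Theorem~\ref{A}]
Let $\phi(\eps)=\eps^s$ and $s<\sigma<D$, and suppose that (ii) fails. Put $\eps_j=2^{-j/s}$. A $\phi$-lacunary sequence has at most one term in each interval $[\eps_j,\eps_{j-1})$, and $\theta(\eps)/\eps^p$ is non-increasing. Hence $\sum\theta(\eps_j)=\infty$, and Lemma~\ref{select} applies.

For $j\in J$, let $k_j=\lceil-\log_2(\eta_j^2a_j)\rceil$. Then $k_j=O(\log j)$ and $\sum2^{-k_j}=\infty$. There are words $w_j$ of length $k_j$ such that almost every point lies in infinitely many $[w_j]$. Indeed, independent uniform choices work, by the second Borel--Cantelli lemma and Fubini's theorem. Let $V_j$ be the set of the $2^j$ words of length $j+k_j$ that begin with $w_j$. Put $R_j=2^{k_j/p}\eps_j$, so that $R_j/r_j\ge\eta_j^{-2/p}\to\infty$. Define
\[
\delta(w)=\sup\big\{2^{(|v|-|w|)/\sigma}R_j:\ j\in J,\ v\in V_j,\ w\text{ is a prefix of }v\big\}.
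\]
This number is positive, since $[w]$ meets infinitely many $[w_j]$. It is finite, since $\sigma>s$. Appending a digit to $w$ multiplies it by at most $2^{-1/\sigma}$. Hence $d(x,y)=\delta(x\wedge y)$ is an ultrametric.

\smallskip\noindent\textsc{Mass of balls.} If $x\in[w_j]$, then $B(x,R_j)\subset[x|_{j+k_j}]$. So
\begin{equation}\label{massR}
\mu(B(x,R_j))\le2^{-j}\eta_j^2a_j\le\eta_j^2\psi(r_j).
\end{equation}

\noindent\textsc{Quantization.} We use an adaptive partition in the manner of Birman and Solomyak \cite{BS}. Given $m\ge1$, call $w$ \emph{heavy} if
\[
2^{-|w|}\delta(w)^p>t_m:=2^{-m(1+p/s)}.
\]
Prefixes of heavy words are heavy. A heavy word is obtained by removing the last $i$ digits of some $v\in V_j$, where $0\le i\le j+k_j$ and $2^{i(1+p/\sigma)-j(1+p/s)}>t_m$. The last condition reads
\[
j<m+\kappa i,\qquad\text{with }\kappa=\frac{1+p/\sigma}{1+p/s}<1.
\]
It forces $j=O(m)$ and $i=O(m)$. Each pair $(i,j)$ gives $\max\{1,2^{j-i}\}$ words. So the number $H$ of heavy words satisfies
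\[
H\le O(m^2)+\sum_{i\ge0}2^{m+1+\kappa i-i}=O(2^m).
\]
The $H+1$ minimal non-heavy words partition $\Sigma$. Choosing one point in each of their cylinders gives a set $C$ with $\int d(\cdot,C)^p\,d\mu\le(H+1)t_m=O(2^{-mp/s})$. Thus $\cQ_\mu(\eps)=O(\eps^{-s})$.

\smallskip\noindent\textsc{Embedding.} The integer $\tau(w)=\lfloor\sigma\log_2(\delta(\emptyset)/\delta(w))\rfloor$ strictly increases when a digit is appended. To $x$ associate the sequence $(z_i)_{i\ge0}$ with $z_{\tau(x|_n)}=x_{n+1}$ for $n\ge0$, and zeros elsewhere. The sequences associated with $x$ and $y$ first differ at the index $\tau(x\wedge y)$. As $\gamma:=2^{-D/\sigma}<1/2$, the map
\[
x\mapsto\sum_{k\ge0}\gamma^k(z_{kD},\dots,z_{kD+D-1})\in\R^D
\]
is therefore bi-Lipschitz. The image of $\mu$ still has quantization number $O(\eps^{-s})$. It satisfies \eqref{thin}, by \eqref{massR} and because $R_j/r_j\to\infty$.
\end{proof}

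\subsection{Measures with prescribed scales}\label{s:presc}

We now finish the proof of Theorem~\ref{B}.1. Fix an admissible family and a vector satisfying \eqref{R}. The ten letters denote its coordinates, and $S$ is the set formed by these coordinates and $0$.

\paragraph{Reference sequences.}
For each $\alpha\in[0,\infty]$, choose a non-decreasing unbounded sequence $g_\alpha$ of non-negative integers such that $2^{g_\alpha(n)}\scl_\beta(2^{-n})$ tends to $\infty$ for $\beta<\alpha$ and to $0$ for $\beta>\alpha$. For $0<\alpha<\infty$, the positive part of $\lfloor-\log_2\scl_\alpha(2^{-n})\rfloor$ will do. Take $g_\infty(n)=\max_{1\le i\le n}g_i(n)$, and let $g_0$ grow so slowly that it is eventually below each $g_{1/i}$. By Fact~\ref{const},
\begin{equation}\label{gap}
g_\alpha(n-k)-g_\beta(n)\xrightarrow[n\to\infty]{}\infty\qquad\text{for all }\alpha>\beta\text{ and }k\ge0.
\end{equation}
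The scales of a non-increasing function $f$ are found by comparing $\log_2f(2^{-n})$ with $g_\alpha(n)+O(1)$. An upper bound for all large $n$ gives $\ol\Scl\,f\le\alpha$, and for infinitely many $n$ it gives $\ul\Scl\,f\le\alpha$. A lower bound for all large $n$ gives $\ul\Scl\,f\ge\alpha$, and for infinitely many $n$ it gives $\ol\Scl\,f\ge\alpha$.

\paragraph{Times.}
Put $h_k=\lceil(k+1)/p\rceil$. List the pairs $(\alpha,\beta)$ with $\alpha\in\{\ul q,\ol q\}$ and $\beta\in[0,\alpha)$ rational. By \eqref{gap}, we can choose integers $1<n_1<n_1'<n_2<n_2'<\cdots$, each large enough in terms of the previous ones, such that:
\begin{enumerate}
\item[(T1)] $\alpha\mapsto g_\alpha(n)$ is non-decreasing on $S$ for $n\ge n_1$;
\item[(T2)] $g_0(n_k)\ge k+1$ and $g_0(n_k')\ge g_{\ol b^*}(n_k)$;
\item[(T3)] $n_k\ge2h_k$, and $g_\alpha(n-h_k)\ge g_\beta(n)+k+1$ for $n\ge n_k$ and the first $k$ pairs.
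\end{enumerate}
Write $I_k=[n_k,n_{k+1})$.

\paragraph{Depths.}
Let $a_k\le A_k$ be two sequences in $S$. Put $\alpha_m=A_k$ if $m=n_k$, and $\alpha_m=a_k$ if $n_k<m<n_{k+1}$. Define
\[
L_0=0,\qquad L_n=1\ \text{ for }0<n<n_1,\qquad L_n=\max_{n_1\le m\le n}g_{\alpha_m}(m)\ \text{ for }n\ge n_1.
\]
By (T1) and (T2), the terms with $m\le n_k$ are at most $g_0(n_k')$. Hence $L_n=g_{a_k}(n)$ for $n_k'\le n<n_{k+1}$, and:
\begin{enumerate}
\item[(L1)] $L_n\ge g_{a_k}(n)$ for $n\in I_k$, with equality at $n=n_k'$;
\item[(L2)] $L_{n_k}\ge g_{A_k}(n_k)$; and if $k\ge2$ and $\alpha\in S$ satisfies $\alpha\ge A_j$ for all $j\ge k-1$, then $L_n\le g_\alpha(n)$ for all $n\ge n_k$.
\end{enumerate}
We now let the two sequences depend on $x\in\Sigma$. List all non-empty words $w_1,w_2,\dots$ by non-decreasing length. Then $|w_k|\le k$, $\mu([w_k])\to0$, and each $x$ lies in infinitely many $[w_k]$. Define $(a_k(x),A_k(x))$ by the following table.
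\[
\begin{array}{c|c|c}
 & x\in[w_k] & x\notin[w_k]\\ \hline
x\in[0^k] & (\ul q,\ \ol q) & (\ul q,\ \ol q)\\
x\in[0]\setminus[0^k] & (\ul\ell,\ \ol\ell) & (\ul b,\ \ol\ell)\\
x\in[1] & (\ul\ell^*,\ \ol\ell^*) & (\max\{\ul\ell^*,\ul b\},\ \ol\ell^*)
\end{array}
\]
By \eqref{R}, we have $a_k\le A_k\le\ol q$ and $a_k\le\ul q$ everywhere, and $a_k\ge\ul b$ outside $[w_k]$. The pair depends only on $x|_k$. So, by (T2), the resulting functions $L_n(x)$ satisfy:
\begin{enumerate}
\item[(L3)] $L_0=0$, the sequence $L_n$ is non-decreasing, and $L_n(x)$ depends only on the first $\min_\Sigma L_n$ digits of $x$.
\end{enumerate}
By (L3), the cylinders $[x|_{L_n(x)}]$ form a partition $\cP_n$ of $\Sigma$, and $\cP_{n+1}$ refines $\cP_n$. Let $d(x,y)=2^{-n}$, where $n$ is the largest index such that $x$ and $y$ share a cell of $\cP_n$. This ultrametric induces the product topology. Its balls of radius $2^{-n}$ are the cells of $\cP_n$.

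\begin{lemma}\label{eight}
Let the functions $L_n$ satisfy (L1)--(L3) for the above table. Then the scales of $\mu$ on $(\Sigma,d)$, except possibly $\ul b^*$ and $\ol b^*$, take the prescribed values. Moreover
\begin{equation}\label{count}
\#\cP_n\le2^{g_{\ol q}(n)}\ \text{ for }n\ge n_2\qand\#\cP_{n_k'}\le2^{g_{\ul q}(n_k')}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{count} follow from (L1) and (L2), since $\#\cP_n\le2^{\max L_n}$.

\smallskip\noindent\textsc{Local scales.} We have $\mu(B(x,2^{-n}))=2^{-L_n(x)}$. A point $x\ne0^\infty$ lies outside $[0^k]$ for large $k$, and in $[w_k]$ for infinitely many $k$. By (L1) and (L2), its local scales are $(\ul\ell,\ol\ell)$ if $x\in[0]$, and $(\ul\ell^*,\ol\ell^*)$ if $x\in[1]$. This gives the four local values, and $\ol b$ by Section~\ref{s:rel}.

\smallskip\noindent\textsc{Lower box scale.} Let $\mu(E)>0$. For large $k$, the set $E\setminus[w_k]$ has mass at least $\mu(E)/2$. For $n\in I_k$, the cells meeting it have mass at most $2^{-g_{\ul b}(n)}$. So $\cN_{2^{-n}}(E)\ge\mu(E)\,2^{g_{\ul b}(n)-1}$, and $\ul\Scl_BE\ge\ul b$. For $k\ge2$ we have $a_k\le\ul b$ on $[01]$. Hence at most $2^{g_{\ul b}(n_k')}$ cells of $\cP_{n_k'}$ meet $[01]$, and $\ul\Scl_B[01]=\ul b$.

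\smallskip\noindent\textsc{Quantization scales.} The upper bounds follow from \eqref{count}. Conversely, suppose that $L_m\ge g$ on $[0^k]$. The cells of $\cP_m$ that meet a set $C$ with $\#C\le2^{g-k-1}$ cover at most half of $[0^k]$. So a mass of at least $2^{-k-1}$ lies at distance more than $2^{-m}$ from $C$. Therefore
\[
\cQ_\mu(2^{-m-h_k})\ge2^{g-k-1}.
\]
For large $n\in I_k$, take $m=n-h_k\ge n/2$. Then $m\in I_j$ for some $j\le k$, and $[0^k]\subset[0^j]$, so we may take $g=g_{\ul q}(m)$. By (T3), $\cQ_\mu(2^{-n})\ge2^{g_\beta(n)}$ for each rational $\beta\in[0,\ul q)$ and all large $n$. Taking instead $m=n_k$ and $g=g_{\ol q}(n_k)$ gives the same bound at $n=n_k+h_k$, for each rational $\beta\in[0,\ol q)$ and all large $k$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{B}.1]
It remains to adjust $\ul b^*$ and $\ol b^*$. Let $L_n^*$ be the depths given by the constant sequences $a_k=\ul b^*$ and $A_k=\ol b^*$. Put $M_0=0$ and $M_n=2^{L_n^*}$ for $n\ge1$. Choose integers $2\le m_1<m_2<\cdots$ such that $m_i\ge pn$ whenever $g_0(n)\le i$, and put $Z_i=[0^{m_i}1]$. Let $\cP_n'$ be the partition generated by $\cP_n$ and $Z_1,\dots,Z_{M_n}$, and let $d'\ge d$ be the associated ultrametric.

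Only the cell of $0^\infty$ is split, into some of the $Z_i$ and a remainder. Thus
\[
M_n\le\#\cP_n'\le M_n+\#\cP_n.
\]
A set of full mass meets every cell. By \eqref{count}, and by (L1) and (L2) for $L_n^*$, its box scales for $d'$ are $\ul b^*$ and $\ol b^*$.

The other eight scales do not change. Small balls around any $x\ne0^\infty$ are the same for $d$ and $d'$. The lower bounds on box and quantization scales persist because $d'\ge d$, and $d'=d$ on $[01]$. Finally, for $n\ge n_1$, choose one point in each cell of $\cP_n'$ except the new cells $Z_i$ with $i>g_0(n)$. This takes at most $\#\cP_n+g_0(n)\le2\,\#\cP_n$ points, and the omitted cells have total mass at most $2^{-pn}$. So $\cQ_\mu(2^{1/p-n})\le2\,\#\cP_n$ for $d'$, and \eqref{count} gives the upper bounds on the quantization scales.
\end{proof}

\subsection{Prescribed dimensions in Euclidean spaces}

\begin{proof}[Proof of Theorem~\ref{B}.3]
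The conditions are necessary, because bounded subsets of $\R^D$ have upper box dimension at most $D$. Conversely, fix a vector of $[0,D]^{10}$ satisfying \eqref{R}.

\smallskip\noindent\textsc{Slowing down the depths.} We run the construction of Section~\ref{s:presc} with
\[
g_\alpha(n)=\max\big\{\lfloor\sqrt n\rfloor,\ \min\{\lfloor\alpha n\rfloor,\ Dn-\lfloor\sqrt n\rfloor\}\big\},\qquad0\le\alpha\le D.
\]
These sequences have increments at most $D$, and $Dn-g_D(n)\to\infty$. So we may also require that $g_D(m)\le D(m-n_k')$ for all $m\ge n_{k+1}$. Put
\[
\tilde L_n(x)=\max_{m\ge n}\big(L_m(x)-D(m-n)\big).
\]
This sequence starts at $0$, is non-decreasing, and has increments at most $D$. If $n\le n_k'$, the indices $m\ge n_{k+1}$ do not contribute to the maximum. Hence $\tilde L_n$ depends only on the first digit for $n<n_1$, and on the first $k+1$ digits for $n\in I_k$. This gives (L3). The lower bounds in (L1) and (L2) persist because $\tilde L_n\ge L_n$. The upper bounds persist because the $g_\alpha$ have increments at most $D$; for (L1), recall that $L_m=g_{a_k}(m)$ on $[n_k',n_{k+1})$. So Lemma~\ref{eight} applies to $\tilde L_n$. Let $d$ be the corresponding metric.

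\smallskip\noindent\textsc{Embedding.} Let $v_n(x)\in\{0,1\}^D$ consist of the digits $x_i$ with $\tilde L_{n-1}(x)<i\le\tilde L_n(x)$, completed by zeros. Put
\[
F(x)=\sum_{n\ge1}\frac{v_n(x)}{n2^n}\in[0,1]^D.
\]
If $d(x,y)=2^{1-n}$, then $n$ is the first index with $v_n(x)\ne v_n(y)$. Hence
\[
\frac{2^{-n}}{n(n+1)}\le|F(x)-F(y)|\le2^{1-n}.
\]
Thus $F$ is Lipschitz, and its inverse is H\"older of every exponent less than $1$. Such a map preserves local and box dimensions. It also preserves quantization dimensions: centers can be moved into $F(\Sigma)$ at the cost of a factor $2$, and Jensen's inequality handles the H\"older exponent. So $\nu=F_*\mu$ has the eight prescribed dimensions of Lemma~\ref{eight}.

The same procedure, applied to $L_n^*$, gives a compact set $Y\subset[0,1]^D$ with box dimensions $\ul b^*$ and $\ol b^*$. By \eqref{count} and (L1), both $Y$ and $F(\Sigma)$ are covered by at most $2^{g_{\ul b^*}(n)}$ balls of radius $2^{-n}$ when $n=n_k'$.

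\smallskip\noindent\textsc{Adjusting the support.} Let $(y_i)_{i\ge1}$ be a sequence in $Y$ that accumulates at every point of $Y$. Let $\nu_i$ be the image of $\nu$ under $z\mapsto y_i+2^{-i}z$, and put $\nu'=\sum_{i\ge1}2^{-i}\nu_i$.

The support of $\nu'$ is compact and contains $Y$. It is covered by $\cN_{2^{-n}}(Y)+n\,\cN_{2^{-n}}(F(\Sigma))$ balls of radius $2^{1-n}$. So its box dimensions, and those of its subsets of full mass, are $\ul b^*$ and $\ol b^*$.

By Besicovitch's differentiation theorem, $\nu_i(B(z,r))/\nu'(B(z,r))$ has a positive finite limit for $\nu_i$-almost every $z$. So the four local values are those of $\nu$. A set has positive $\nu'$-mass if and only if it has positive $\nu_i$-mass for some $i$. So $\ul b$ and $\ol b$ are unchanged too. Finally, $\nu'\ge\nu_1/2$, and quantizing the first $\lceil pn\rceil$ copies separately gives
\[
\cQ_{\nu'}(K2^{-n})\le\lceil pn\rceil\,\cQ_\nu(2^{-n})
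\]
for some constant $K$. Hence $\nu'$ and $\nu$ have the same quantization dimensions.
\end{proof}

\end{document}
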